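\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbf E}
\newcommand{\PP}{\mathbf P}
\newcommand{\one}{\mathbf 1}
\newcommand{\cM}{\mathcal M}
\newcommand{\cL}{\mathcal L}
\newcommand{\bS}{\mathbb S}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}{\overline}

\begin{document}

\title{\bf\Large Scaling and Mean-Field Limits for Nearly Unstable Hawkes Processes:\\ Necessary and Sufficient Conditions}
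\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which sequences of multivariate Hawkes kernels have a scaling limit. With no assumption on the kernels beyond local integrability, the rescaled processes converge for all background rates of the natural order if and only if a damped resolvent converges vaguely. The limit is the minimal solution of a Volterra equation driven by a time-changed Brownian motion. It may jump, have infinite mean or explode. The possible limit kernels are exactly the completely positive matrix measures. We also give a necessary and sufficient condition for $C$-tightness, which replaces the $L^2$-condition of Szymanski and Xu, and under it we prove pathwise uniqueness for the limit equation. Finally, we extend their three mean-field regimes to these limits and to sparse networks.
\end{abstract}

\noindent\textbf{\textit{MSC2020 subject classifications.}} Primary 60F17, 60G55; secondary 60H20, 45D05, 60K35.

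\section{Introduction}

\subsection{Motivation}

A $d$-variate Hawkes process \cite{Hawkes} is a vector $N$ of counting processes without common jumps whose intensity is
\[
\lambda(t)=\mu+\int_{(0,t)}\phi(t-s)\,dN(s),\qquad t\ge0,
\]
where $\mu\in\R_+^d$ is the \textsl{background rate} and $\phi\in L^1_{\rm loc}(\R_+;\R_+^{d\times d})$ is the \textsl{kernel}. Each event triggers a cascade of further events. When the spectral radius of $\|\phi\|_{L^1}$ is close to one, rare large cascades carry most of the activity, and randomness survives on the macroscopic scale. Jaisson and Rosenbaum \cite{JR15,JR16} showed that one then obtains integrated square-root processes, classical or rough according to the tail of $\phi$. Heavier tails are treated in \cite{JuR}, and several multivariate models in \cite{EFR,RT}.

Szymanski and Xu \cite{SX} considered general kernels $\phi^n$, with resolvents $\psi^n=\sum_{k\ge1}(\phi^n)^{*k}$ and a scale $\beta_n\to0$. They assume that
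\begin{equation}\label{eq:SX}
F^n(dt):=\beta_n\psi^n(t)\,dt\ \text{ converges vaguely},\qquad \sup_n\beta_n\|\psi^n\|_{L^2_T}<\infty\ \text{ for all }T,
\end{equation}
and that $\beta_n\mu^n$ converges. Their Theorem~2.2 states that $\beta_n^2N^n$ is $C$-tight and that its accumulation points solve a stochastic Volterra equation. From this they derive three regimes for a system of $n$ particles with complete mean-field interaction, a critical counterpart of the propagation of chaos in \cite{DFH}. They leave open the description of the limits of $F^n$ when $d>1$.

The $L^2$-condition has been removed under various structural assumptions.
\begin{itemize}
\item For $d=1$, Pace and \v Zitkovi\'c \cite{PZ} obtain limits in the space of random measures for subcritical kernels; see also \cite{Z}.
\item For general $d$, Xu \cite{Xu} obtains Volterra equations with a measure kernel. He assumes that $\|\phi^n\|_{L^1}$ converges, that the Laplace transforms have a first-order expansion satisfying an admissibility condition, and that the atom of the limit kernel at the origin is diagonal.
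\item Wang, Xu and Zhu \cite{WXZ} relax the scaling in \cite{Xu} and obtain $M_1$-convergence. They also treat a non-diagonal atom when it is the whole kernel, namely $H^{-1}\delta_0$ for a nonsingular $M$-matrix $H$.
\end{itemize}
These works identify the limit through a Riccati--Volterra equation with a locally finite kernel. This raises two questions. Is the vague convergence of $F^n$ alone always sufficient? Is it necessary?

\subsection{Main results and organization of the paper}

The answers are yes and no. The exact condition is the vague convergence, for some $q\ge0$, of the \textsl{damped resolvent}
\begin{equation}\label{eq:Rq}
R^n_q:=\beta_n\sum_{k\ge1}(1-q\beta_n)^{k-1}(\phi^n)^{*k},\qquad 0\le q\le1/\beta_n .
\end{equation}
Note that $R^n_0=F^n$. We prove that $\beta_n^2N^n$ converges whenever $\beta_n\mu^n$ does, to a limit that is finite with positive probability at every time, if and only if this condition holds. If $R^n_q\to R$ and $\beta_n\mu^n\to a$, the limit is the minimal solution of
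\begin{equation}\label{eq:SVE}
X(t)=\int_{[0,t]}R(ds)\big(qX(t-s)+a\cdot(t-s)+Z(t-s)\big),\qquad Z_i=B_i\circ X_i,
\end{equation}
where $B$ is a standard $d$-dimensional Brownian motion. We describe all possible $R$, and we characterize $C$-tightness. For $d=1$ and $\|\phi^n\|_{L^1}\le1$, we show that no choice of background rates and vanishing normalization gives any other finite random limit. We then establish the three mean-field regimes in this generality, on networks satisfying a mixing condition.

We identify the limit by a pathwise comparison argument. The idea of solving time-change equations path by path comes from the Markovian theory. There, Caballero, P\'erez Garmendia and Uribe Bravo \cite{CPU} and McCrickerd \cite{McC} use comparison arguments, and obtain uniqueness from a strictly increasing input. For a kernel concentrated at the origin, minimal solutions are the first passage times of Chaumont and Marolleau \cite{CM}. For scalar Volterra equations, weak well-posedness is proved in \cite{AJ}, and Abi Jaber, Attal and S{\o}jmark \cite{AAS} identify first passage limits directly from the time-changed dynamics. Our main new tool is Lemma~\ref{lem:barrier}, a comparison principle that allows memory, arbitrary atoms and singular matrices.

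Section~\ref{sec:SL} states the scaling limit theorems and Section~\ref{sec:MF} the mean-field theorem. The proofs occupy Sections~\ref{sec:det}--\ref{sec:pfMF}. Appendix~\ref{app} collects standard facts, referred to as (A1)--(A4).

\subsection{Notation}

We write $|x|=\max_i|x_i|$, $\one$ for the vector of ones and $\mathbf e_j$ for the basis vectors. Inequalities, squares and positive parts are taken entrywise. Let $\cM$ be the set of $d\times d$ matrices of non-negative locally finite measures on $\R_+=[0,\infty)$, with the vague topology, and let $\delta=\mathbf I\delta_0$ be its unit for convolution. A kernel $\phi$ is identified with $\phi(t)\,dt$. We abbreviate $R([0,t])$ and $R(\{s\})$ to $R[0,t]$ and $R\{s\}$, and set $R*g(t)=\int_{[0,t]}R(ds)g(t-s)$. Laplace transforms are denoted by $\cL$.

Let $\bS=\R_+^d\cup\{\infty\}$ be the one-point compactification, with $x\le\infty$ for all $x$. For a row vector $\theta\in(0,\infty)^d$ we put $e^{-\theta\infty}=0$. The functions $x\mapsto e^{-\theta x}$ are continuous on $\bS$, and finitely many of them separate points. The constant $C$ never depends on $n$.

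\section{Scaling limits for multidimensional Hawkes processes}\label{sec:SL}

\subsection{Statement of the main results}

Let $N^n$ be a Hawkes process with parameters $\mu^n\in\R_+^d$ and $\phi^n\in L^1_{\rm loc}(\R_+;\R_+^{d\times d})$, let $\Lambda^n$ be its compensator, and let $M^n=N^n-\Lambda^n$. Fix positive numbers $\beta_n\to0$ and set
\[
\Lambda^{(n)}=\beta_n^2\Lambda^n,\qquad N^{(n)}=\beta_n^2N^n,\qquad M^{(n)}=\beta_nM^n .
\]
As in \cite{SX}, any rescaling of time is absorbed into $(\mu^n,\phi^n)$.

\begin{condition}\label{cond}
There exist $q\ge0$ and $R\in\cM$ such that $R^n_q\to R$ vaguely.
\end{condition}

We read \eqref{eq:SVE} path by path. Let $A:\R_+\to\R_+^d$ be continuous and non-decreasing, let $b_1,\dots,b_d:\R_+\to\R$ be continuous, and suppose that all these functions vanish at $0$. Writing $b(x)=(b_i(x_i))_{i\le d}$, consider
\begin{equation}\label{eq:det}
x=R*\big(qx+A+b(x)\big).
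\end{equation}
Equation \eqref{eq:SVE} is the case $A(t)=at$, $b=B$.

\begin{definition}
A {\rm solution} of \eqref{eq:det} is a non-decreasing right-continuous function $x:\R_+\to\bS$ that satisfies \eqref{eq:det} at all times before its {\rm lifetime} $\tau=\inf\{t:x(t)=\infty\}$. It is {\rm finite} if $\tau=\infty$, and {\rm minimal} if $x\le x'$ for every solution $x'$.
\end{definition}

In the next theorem, triples take values in the one-point compactification of $\R^{3d}$, and $(X,X,Z)$ equals $\infty$ from time $\tau$ on.

\begin{theorem}\label{thm:main}
\begin{enumerate}
\item[(1)] Suppose that Condition~\ref{cond} holds and $\beta_n\mu^n\to a\in\R_+^d$. Almost surely, \eqref{eq:SVE} has a minimal solution $X$. We have $\PP(\tau>t)>0$ for all $t$, and
\begin{equation}\label{eq:conv}
(\Lambda^{(n)},N^{(n)},M^{(n)})\to(X,X,Z)
\end{equation}
in the sense of finite-dimensional distributions. If $X$ is a.s.\ finite, which is the case when $q=0$, then $(\Lambda^{(n)},N^{(n)})\to(X,X)$ weakly in the product $M_1$-topology.
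\item[(2)] Conversely, suppose that for each of the $d$ choices $\mu^n=\mathbf e_j/\beta_n$ and each $t>0$, $N^{(n)}(t)$ converges in law in $\bS$ to a limit that is not a.s.\ infinite. Then Condition~\ref{cond} holds.
\item[(3)] Suppose that $\beta_n\mu^n\to a\in(0,\infty)^d$ and that, for each $t$, no subsequence of $N^{(n)}(t)$ tends to $\infty$ in probability. Then every subsequence has a further subsequence satisfying Condition~\ref{cond}.
\end{enumerate}
\end{theorem}

The second theorem identifies the exact substitute for the $L^2$-condition. Note that \eqref{eq:SX} gives $F^n_{ij}[0,t]\le C\sqrt t$ on compacts, and hence implies \eqref{eq:Ctight}.

\begin{theorem}\label{thm:C}
\begin{enumerate}
\item[(1)] Let $\beta_n\mu^n\to a\in(0,\infty)^d$. The sequence $(\Lambda^{(n)},N^{(n)},M^{(n)})$ is $C$-tight if and only if, for all $i,j,T$,
\begin{equation}\label{eq:Ctight}
\sup_nF^n_{ij}[0,T]<\infty\qquad\text{and}\qquad\lim_{t\downarrow0}\limsup_{n\to\infty}F^n_{ii}[0,t]=0 .
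\end{equation}
\item[(2)] Let $\beta_n\mu^n\to a\in\R_+^d$ and $F^n\to F$, with $F_{ii}\{0\}=0$ for all $i$. Almost surely, \eqref{eq:SVE} with $(q,R)=(0,F)$ has exactly one finite solution. This solution is continuous, and \eqref{eq:conv} holds weakly for locally uniform convergence.
\end{enumerate}
\end{theorem}

\begin{remark}
The uniqueness above is relative to the Brownian motion $B$ that is run with the clock $X$. It does not assert pathwise uniqueness for the It\^o form of the equation, which fails for the rough square-root process \cite{Huber,Neuman}.
\end{remark}

\subsection{Characterization of $R$ and comparison with the existing literature}

We call $R\in\cM$ \textsl{completely positive} if for every $r>0$ there is $Q\in\cM$ with
\begin{equation}\label{eq:CP}
R=Q+rQ*R=Q+rR*Q .
\end{equation}
In other words, the convolution inverse of $\delta+rR$ exists and has the form $\delta-rQ$ with $Q\ge0$. This is a matrix version of a notion of Cl\'ement and Nohel \cite{CN}, without their bound on the mass of $Q$. The next result answers the question left open in \cite{SX}. It is analogous to the description of the closure of the inverse $M$-matrices in \cite{FJM}.

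\begin{proposition}\label{prop:CP}
Fix $q\ge0$ and $\beta_n\to0$. A measure $R\in\cM$ is the vague limit of $R^n_q$ for some sequence of kernels if and only if it is completely positive.
\end{proposition}

For these kernels and a strictly increasing input, well-posedness needs no randomness.

\begin{theorem}\label{thm:path}
Let $q\ge0$, let $R$ be completely positive, and let every coordinate of $A$ be strictly increasing. For every continuous $b$ with $b(0)=0$, equation \eqref{eq:det} has a minimal solution $x$. If $R_{ii}\{0\}=0$ for all $i$, then $x$ is continuous before its lifetime, and every solution coincides with $x$ as long as it is finite.
\end{theorem}

\textbf{\textit{Univariate case: $d=1$.}} For kernels of mass at most one, the order of the background rate is forced as well. Put $\Phi^n(z)=\beta_n^{-1}(1-\cL_{\phi^n}(z))$.

\begin{theorem}\label{thm:d1}
Let $d=1$ and $\|\phi^n\|_{L^1}\le1$, and let $\mu^n\ge0$ and $\beta_n\to0$ be arbitrary. The finite-dimensional distributions of $N^{(n)}$ converge to those of a real-valued, non-deterministic process if and only if
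\begin{equation}\label{eq:d1}
\beta_n\mu^n\to a\in(0,\infty)\qquad\text{and}\qquad\Phi^n(z)\to\Phi(z)<\infty\ \text{ for all }z>0 .
\end{equation}
In that case Condition~\ref{cond} holds with $q=1$ and $\cL_R=1/(1+\Phi)$.
\end{theorem}

\textbf{\textit{Multivariate case: $d\ge1$.}} The following family shows how Theorem~\ref{thm:main} goes beyond \cite{Xu,WXZ}.

\begin{example}
Let $H$ be any real matrix with non-positive off-diagonal entries, let $k\in L^1(\R_+;\R_+^{d\times d})$, and let $\chi_n$ be the uniform density on $[0,\beta_n^2]$. For large $n$ take $\phi^n=(\mathbf I-\beta_nH)\chi_n+\beta_nk$. For large $q$ we have $\cL_{R^n_q}\to(q\mathbf I+H-\cL_k)^{-1}$. Hence Condition~\ref{cond} holds, and \eqref{eq:SVE} becomes
\[
HX(t)=at+k*X(t)+Z(t).
\]
Positive diagonal $H$ falls under \cite{Xu}, and a nonsingular $M$-matrix $H$ with $k=0$ under \cite{WXZ}. No such restriction is needed here.

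For $d=1$, $k=0$ and $a>0$, the minimal solution is $X(t)=\inf\{u:Hu-B(u)>at\}$. This is an inverse Gaussian subordinator if $H>0$, a $1/2$-stable subordinator if $H=0$, and a killed subordinator if $H<0$. In the last two cases $F^n$ is not locally bounded. Thus neither the parameter $q$ nor the possibility of explosion can be dropped.
\end{example}

\section{Mean-field limits}\label{sec:MF}

Let $\mathsf P_n$ be a doubly stochastic $n\times n$ matrix, and consider $n$ particles with intensities
\[
\lambda^n_i(t)=\frac{\mu^n_0}{n}+\sum_{j=1}^n(\mathsf P_n)_{ij}\int_{(0,t)}\varphi^n(t-s)\,dN^n_j(s).
\]
The model of \cite{SX} is $\mathsf P_n=\mathsf J_n$, the matrix with all entries equal to $1/n$. The sum $\ol N{}^n=\sum_iN^n_i$ is a univariate Hawkes process with parameters $(\mu_0^n,\varphi^n)$. We define $\ol\Lambda{}^{(n)},\ol N{}^{(n)},\ol M{}^{(n)}$ from it as in Section~\ref{sec:SL}. With $\zeta_n=n\beta_n^2$, set
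\[
(\Lambda^{(n)}_i,N^{(n)}_i,M^{(n)}_i)=(\zeta_n\Lambda^n_i,\ \zeta_nN^n_i,\ \sqrt{\zeta_n}M^n_i),\qquad
\Xi^{(n)}(t)=\frac1n\sum_{i=1}^n\delta_{(N^{(n)}_i(t),M^{(n)}_i(t))}.
\]
We measure the mixing of the network by
\[
\gamma_n(T)=\sqrt{\zeta_n}\,\sum_{k\ge1}\|(\varphi^n)^{*k}\|_{L^1_T}\ \max_j\Big(\sum_{i}(\mathsf P_n^k-\mathsf J_n)_{ij}^2\Big)^{1/2},
\]
which vanishes when $\mathsf P_n=\mathsf J_n$. Let $I_1,\dots,I_K$ be independent uniform labels in $\{1,\dots,n\}$, independent of the system.

\begin{theorem}\label{thm:MF}
Suppose that $(\varphi^n)$ satisfies Condition~\ref{cond}, that $\beta_n\mu^n_0\to a>0$, and that the limit $(\ol X,\ol Z)$ given by Theorem~\ref{thm:main} is a.s.\ finite. Let $\zeta_n\to\zeta\in[0,\infty]$. If $\zeta<\infty$, assume that $\gamma_n(T)\to0$ for all $T$. Then
\[
\Big(\ol\Lambda{}^{(n)},\ol N{}^{(n)},\ol M{}^{(n)},\big(N^{(n)}_{I_k},M^{(n)}_{I_k}\big)_{k\le K},\Xi^{(n)}\Big)\to\Big(\ol X,\ol X,\ol Z,(X_k,Z_k)_{k\le K},\Xi\Big)
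\]
in the sense of finite-dimensional distributions. Here $\Xi(t)$ is the conditional law of $(X_1(t),Z_1(t))$ given $B$, and the particles are as follows.
\begin{enumerate}
\item[(1)] If $\zeta=0$, then $X_k=\ol X$ and $Z_k=W_k\circ\ol X$, for standard Brownian motions $W_k$.
\item[(2)] If $0<\zeta<\infty$, then $X_k=\zeta N_k^\circ(\ol X/\zeta)$ and $Z_k=(X_k-\ol X)/\sqrt\zeta$, for unit Poisson processes $N^\circ_k$.
\item[(3)] If $\zeta=\infty$, then $X_k=Z_k=0$.
\end{enumerate}
The $W_k$ and $N_k^\circ$ are independent of each other and of $B$. If $\beta_n\sum_{k\ge1}(\varphi^n)^{*k}$ converges vaguely to a measure with no atom at $0$, the convergence also holds weakly in the Skorokhod $J_1$-topology.
\end{theorem}

For $\mathsf P_n=\mathsf J_n$, exchangeability allows us to replace $I_k$ by $k$. This gives Theorems~3.1 and~3.2 of \cite{SX} without the $L^2$-condition and with a unique limit. If $\|\varphi^n\|_{L^1}\le1$, Theorem~\ref{thm:d1} shows that the assumptions on $(\mu_0^n,\varphi^n)$ are necessary for $\ol N{}^{(n)}$ to have a finite random limit.

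\begin{remark}
We do not claim that $\gamma_n\to0$ is necessary in general, but it gives the right degree condition on expanders. Let $\mathsf P_n$ be the random walk matrix of a simple $D_n$-regular graph whose non-trivial eigenvalues lie in $[-s,s]$, for a fixed $s<1$. Assume $\|\varphi^n\|_{L^1}\le1$ and \eqref{eq:d1}. Then $\gamma_n(T)\le(1-s)^{-1}\sqrt{\zeta_n/D_n}$. So (1) holds for all degrees, and (2) holds when $D_n\to\infty$.

Suppose instead that $D_n\le D$ and $0<\zeta<\infty$. Since $\cL_{\varphi^n}(z)\to1$, we have $\|\varphi^n\|_{L^1_\eps}\to1$ for every $\eps>0$. By (A1), the first event of a particle has a grandchild at the same particle within time $2\eps$ with probability at least $(1-e^{-1})(1-e^{-1/D})-o(1)$. Hence $N^n_{I_1}$ cannot converge in $J_1$ to a non-zero counting process with unit jumps, and the $J_1$-convergence in (2) fails.
\end{remark}

\section{Proofs of Proposition~\ref{prop:CP} and Theorem~\ref{thm:path}}\label{sec:det}

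\subsection{Damped resolvents}

For $0\le q\le p\le1/\beta_n$, the measures $R^n_p$ and $R^n_q$ commute, and
\begin{equation}\label{eq:res}
R^n_q=R^n_p+(p-q)R^n_p*R^n_q=\sum_{k\ge1}(p-q)^{k-1}(R^n_p)^{*k}.
\end{equation}
These are identities between power series in $\phi^n$. We also use
\[
S^n_q:=\beta_n\sum_{k\ge0}(1-q\beta_n)^k(\phi^n)^{*k}=\beta_n\delta+(1-q\beta_n)R^n_q,
\]
which has the same vague limits as $R^n_q$.

\begin{lemma}\label{lem:greedy}
Let $q<p$ and $\eps>0$. If $R^n_q[0,\eps]$ and $R^n_p[0,T]$ are bounded in $n$, then so is $R^n_q[0,T]$.
\end{lemma}

\begin{proof}
Put $K=(p-q)R^n_p$ and $U=\delta+(p-q)R^n_q=\sum_{k\ge0}K^{*k}$. Given a sequence of steps of total length at most $T$, cut it after the first step at which the running sum exceeds $\eps$, and repeat with the remainder. There are at most $T/\eps$ cuts, so
$U[0,T]\le\sum_{0\le m\le T/\eps}\big(U[0,\eps]K[0,T]\big)^mU[0,\eps]$.
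\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:CP}]
Let $R^n_q\to R$ and $p=q+r$. Since $R^n_p\le R^n_q$, the sequence $R^n_p$ is relatively compact. By \eqref{eq:res} and (A3), each limit point $Q$ satisfies \eqref{eq:CP}. So $R$ is completely positive. As $\delta-rQ$ is the inverse of $\delta+rR$, the measure $Q$ is unique. Denoting it by $R_p$, we have also shown that
\begin{equation}\label{eq:Rp}
R^n_p\to R_p\qquad\text{for all }p>q.
\end{equation}

Conversely, let $R$ be completely positive. For large $n$ put $r=1/\beta_n-q$ and take $Q$ as in \eqref{eq:CP}. Iterating \eqref{eq:CP} gives $\sum_{k\ge1}r^{k-1}Q^{*k}\le R$. Thus $\sum_{k\ge0}(rQ)^{*k}$ is locally finite. It is an inverse of $\delta-rQ$, so $R=\sum_{k\ge1}r^{k-1}Q^{*k}$. Let $\chi$ be the uniform density on $[0,\eps_n]$ and let $\phi^n=\beta_n^{-1}Q*\chi$. Then
\[
R^n_q=\sum_{k\ge1}r^{k-1}Q^{*k}*\chi^{*k}.
\]
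For fixed $n$ this tends vaguely to $R$ as $\eps_n\to0$, by dominated convergence. It remains to choose $\eps_n$ small enough.
\end{proof}

In the rest of this section Condition~\ref{cond} is in force. By Proposition~\ref{prop:CP}, this covers every completely positive $R$. Convolving \eqref{eq:det} with $\delta-(p-q)R_p$ shows that, before its lifetime, every solution satisfies
\begin{equation}\label{eq:detp}
x=R_p*\big(px+A+b(x)\big),\qquad p>q .
\end{equation}
Call a type $j$ \textsl{active} if the $j$-th row of $R$ is non-zero. If $j$ is not active, then $x_j=0$ before the lifetime of any solution $x$.

\begin{lemma}\label{lem:active}
\begin{enumerate}
\item[(1)] If $j$ is active, then $\sup_{p\ge q+1}p\,(R_p)_{ij}[0,T]<\infty$ for all $i$ and $T$.
\item[(2)] If $j$ is active and $R_{jj}\{0\}=0$, then $R_{ij}$ has no atoms, for all $i$.
\item[(3)] If $R_{ii}\{0\}=0$ for all $i$, then $R\{0\}^2=0$, and every solution is continuous before its lifetime. Moreover $F^n$ converges to some $F\in\cM$ with $F\{0\}=R\{0\}$.
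\end{enumerate}
\end{lemma}

\begin{proof}
For active $j$, choose $k$ and $u$ with $R_{jk}[0,u)>0$.

(1) By \eqref{eq:CP}, $(p-q)(R_p)_{ij}[0,T]\,R_{jk}[0,u]\le R_{ik}[0,T+u]$.

(2) Write $S=S^n_q$ and $K=(1-q\beta_n)\phi^n$. The measure $S_{ij}/\beta_n$ is a sum over paths $i=i_0,\dots,i_m=j$ with step lengths $s_1,\dots,s_m$ and weight $\prod_lK_{i_{l-1}i_l}(ds_l)$. Fix a bounded interval $I$. Let $h$ be the total weight of the paths from $i$ that end at their first visit to $j$ with elapsed length in $I$. Splitting paths at this visit gives
\[
S_{ij}(I)\le h\,S_{jj}[0,|I|],\qquad h\,S_{jk}[0,u]\le S_{ik}[0,\sup I+u].
\]
Eliminate $h$, take $I=(s-\eta,s+\eta)$, and let $n\to\infty$ and then $\eta\to0$. We obtain
\[
R_{ij}\{s\}\,R_{jk}[0,u)\le R_{jj}\{0\}\,R_{ik}[0,s+u]=0 .
\]

(3) For each $j$, either row $j$ of $R$ vanishes or column $j$ has no atoms. Hence $R\{0\}^2=0$. In \eqref{eq:det}, an active column is convolved with a c\`adl\`ag function. Any other column $j$ is convolved with $A_j$, which is continuous and vanishes at $0$. Both operations give continuous functions.

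For the last claim we may take $q>0$. For small $\eps$ and large $n$, $qR^n_q[0,\eps]$ is bounded by a fixed matrix of spectral radius less than one. By \eqref{eq:res}, $F^n[0,\eps]$ is bounded, and by Lemma~\ref{lem:greedy} so is $F^n[0,T]$ for every $T$. Every limit point satisfies $F=R+qR*F$. By (A4) this determines $F=\sum_{k\ge1}q^{k-1}R^{*k}$, whose atom at $0$ is $R\{0\}$.
\end{proof}

\subsection{Compactness and comparison}

Let $\nu^n:\R_+\to\R_+^d$ be non-decreasing, and put
\[
y^n=\phi^n*\nu^n,\qquad h^n=(\nu^n-y^n)/\beta_n .
\]
Then $y^n$ is continuous and non-decreasing, with $y^n(0)=0$. For $0\le p\le1/\beta_n$ we have $y^n=(1-p\beta_n)\phi^n*y^n+\beta_n\phi^n*(py^n+h^n)$, and therefore
\begin{equation}\label{eq:yn}
y^n=R^n_p*(py^n+h^n).
\end{equation}

\begin{lemma}\label{lem:compact}
Suppose that $h^n_i(t)=g^n_i(t,y^n_i(t))$, where $g^n_i(t,u)\to A_i(t)+b_i(u)$ locally uniformly. Then every subsequence of $(y^n)$ has a further subsequence that converges in $\bS$, at all but countably many times, to a solution of \eqref{eq:det}.
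\end{lemma}

\begin{proof}
Helly's theorem gives a non-decreasing right-continuous limit $x$. Let $T$ be smaller than its lifetime. On $[0,T]$, the functions $qy^n+h^n$ converge boundedly and a.e.\ to $qx+A+b(x)$. By \eqref{eq:yn} and (A3), equation \eqref{eq:det} holds a.e.\ on $[0,T]$. Both of its sides are right-continuous.
\end{proof}

The map $u\mapsto pu+b_i(u)$ need not be monotone for any $p$, and $R^n_p$ converges only vaguely. In the next lemma, a margin $\eps$ absorbs the first difficulty and a dilation of time absorbs the second.

\begin{lemma}\label{lem:barrier}
Let $x$ be a solution of \eqref{eq:det}, and let $0<T<T'$ with $x(T')\ne\infty$. Let $\eps\in(0,1)$ and $L\ge|x(T')|+1$. For all sufficiently large $p$ there is $n_p$ with the following property. Let $Q=R^n_p$ with $n\ge n_p$; if $R\{0\}$ is nilpotent, $Q=R_p$ is also allowed. If $\sigma\le T$ and a measurable $y:[0,\sigma]\to[0,L]^d$ satisfies
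\[
y\le Q*\big(py+A+b(y)-\eps\one\big)^+\quad\text{on }[0,\sigma],
\]
then $y\le x(T')+\frac1{4p}\one$ on $[0,\sigma]$.
\end{lemma}

\begin{proof}
Choose Lipschitz functions $c_i$ on $[0,L]$ with $|c_i-b_i|\le\eps/4$. Let $p\ge q+1$ exceed their Lipschitz constants, and put
\[
f(t,y)=\big(py+A(t)+c(y)-\tfrac34\eps\one\big)^+ .
\]
The coordinate $f_i$ depends only on $(t,y_i)$. It is non-decreasing in both variables and $2p$-Lipschitz in $y_i$. Since $c\ge b-\frac\eps4\one$, the hypothesis gives $y\le Q*f(\cdot,y)$.

\textit{Step 1: a supersolution for $R_p$.} On $[0,T']$ define
\[
\xi=x+\tfrac\eps{4p}\one,\qquad G(t)=f(t,\xi(t)),\qquad w=px+A+b(x).
\]
The function $G$ is non-negative, non-decreasing and right-continuous. By the Lipschitz bound and $c\le b+\frac\eps4\one$, we have $G\le w^+$. If $j$ is not active, then $w_j=A_j\ge0$. If $j$ is active, then
\[
w_j^-\le\eta_p:=\max_i\sup_{u\le L}(pu+b_i(u))^-,
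\]
and $\eta_p\to0$ as $p\to\infty$, because $b$ is continuous and $b(0)=0$. By \eqref{eq:detp} and Lemma~\ref{lem:active}(1), for all large $p$,
\begin{equation}\label{eq:super}
R_p*G\le x+R_p*w^-\le x+\frac{C\eta_p}p\one\le x+\frac\eps{8p}\one\quad\text{on }[0,T'].
\end{equation}

\textit{Step 2: a supersolution for $Q$.} Fix such a $p$. Let $\kappa=T'/T>1$ and
\[
\omega=\max_{i,j}\sup_{s\le T}\big(Q_{ij}[0,s]-(R_p)_{ij}[0,\kappa s]\big)^+ .
\]
If $Q=R_p$, then $\omega=0$. If $Q=R^n_p$, then $\omega\to0$ as $n\to\infty$. Indeed, if $s_n\to s$, then $\limsup R^n_p[0,s_n]\le R_p[0,s]$ by \eqref{eq:Rp}. Also $s\le\kappa s_n$ for large $n$, whether $s>0$ or $s=0$.

Put $G_\kappa(t)=G(\kappa t)$, and let $dG_\kappa$ be its Stieltjes measure, with mass $G(0)$ at $0$. For $t\le T$ and $n$ large, Fubini's theorem and \eqref{eq:super} give
\[
Q*G_\kappa(t)=\int_{[0,t]}Q[0,t-u]\,dG_\kappa(u)\le R_p*G(\kappa t)+d\,\omega\,|G(T')|\,\one\le\xi(\kappa t).
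\]
Set $z(t)=\xi(\kappa t)$. Since $f(t,z(t))\le G_\kappa(t)$, we have $z\ge Q*f(\cdot,z)$ on $[0,T]$.

\textit{Step 3: comparison.} Subtracting the two inequalities yields $(y-z)^+\le2p\,Q*(y-z)^+$ on $[0,\sigma]$. The matrix $Q\{0\}$ is zero or is dominated by the nilpotent matrix $R\{0\}$. So $y\le z$ by (A4).
\end{proof}

\begin{corollary}\label{cor:comp}
Suppose that for each $T$ there is $\eps>0$ such that, for each $L$ and all large $n$,
\[
\nu^n(t)\le\Big(y^n(t)+\beta_n\big(A(t)+b(y^n(t))-\eps\one\big)\Big)^+\quad\text{whenever }t\le T,\ |y^n(t)|\le L.
\]
Then every solution $x$ satisfies $\limsup_ny^n(t)\le x(t)$ and $\limsup_n\nu^n(t)\le x(t)$ before its lifetime.
\end{corollary}

\begin{proof}
Take $T,T',L,p$ as in Lemma~\ref{lem:barrier}, and let $\sigma=T\wedge\inf\{t:|y^n(t)|\ge L\}$. On $[0,\sigma]$, for large $n$,
\[
py^n+h^n\le\max\big\{py^n+A+b(y^n)-\eps\one,\ (p-\beta_n^{-1})y^n\big\}\le\big(py^n+A+b(y^n)-\eps\one\big)^+ .
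\]
By \eqref{eq:yn} and the lemma, $y^n(\sigma)\le x(T')+\frac1{4p}\one$. In particular $|y^n(\sigma)|<L$, so $\sigma=T$. Let $n\to\infty$, $p\to\infty$ and $T'\downarrow T$, in this order. The bound for $\nu^n$ then follows from the hypothesis.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:path}}

Choose $\beta_n^{-1}$-Lipschitz functions $b^n_i$ with $b^n_i(0)=0$ that converge locally uniformly to $b_i$. The map $u\mapsto u+\beta_nb^n_i(u)$ is non-negative, non-decreasing and Lipschitz. So Picard iteration from $0$ gives non-decreasing functions with $y^n=\phi^n*\nu^n$ and $\nu^n=y^n+\beta_n(A+b^n(y^n))$. By Lemma~\ref{lem:compact}, a subsequence of $y^n$ converges to a solution $x$.

Fix $s>0$. For each $T$ there is $\eps>0$ such that $A(t-s)\le A(t)-2\eps\one$ for $s\le t\le T$. Hence the delayed pairs $(y^n,\nu^n)(\cdot-s)$, extended by zero, satisfy the hypothesis of Corollary~\ref{cor:comp}. For every solution $x'$ we get $x(t)\le x'(t+s)$, first outside a countable set of $t$ and then for all $t$. Letting $s\downarrow0$ shows that $x$ is minimal.

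Now let $R_{ii}\{0\}=0$ for all $i$. By Lemma~\ref{lem:active}(3), $x$ is continuous before its lifetime and $R\{0\}$ is nilpotent. Let $x'$ be a solution for an input $A'\le A$. By \eqref{eq:detp}, the delayed function $y=x'(\cdot-s)$, extended by zero, satisfies the hypothesis of Lemma~\ref{lem:barrier} with $Q=R_p$ on any compact interval where $x$ and $y$ are finite. Letting $p\to\infty$, $T'\downarrow T$ and $s\downarrow0$, we obtain
\begin{equation}\label{eq:order}
x'(t)\le x(t)\qquad\text{whenever both are finite}.
\end{equation}
Taking $A'=A$ and using minimality proves uniqueness.\qed

\section{Proof of Theorem~\ref{thm:main}}\label{sec:pfmain}

\subsection{A priori estimates}

We use the cluster equation of \cite{HO}, as is done in \cite{ER,PZ}. Let $C^n_j(t)\in\mathbb N^d$ count, by type, the events up to time $t$ in the cluster of a type-$j$ event at time $0$, that event included. For $\theta\in(0,\infty)^d$ define a row vector $v^n_\theta$ by
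\[
1-\beta_nv^n_{\theta,j}(t)=\E\big[e^{-\beta_n^2\theta C^n_j(t)}\big].
\]
It is non-negative and non-decreasing in $t$. By (A1) and the exponential formula for Poisson processes,
\begin{equation}\label{eq:laplace}
\E\big[e^{-\theta N^{(n)}(t)}\big]=\exp\Big(-\int_0^tv^n_\theta(s)\,ds\ \beta_n\mu^n\Big),
\end{equation}
and $-\log(1-\beta_nv^n_\theta)=\beta_n^2\theta+\beta_nv^n_\theta*\phi^n$ entrywise. Put $\Theta_n(v)=\beta_n^{-2}(-\log(1-\beta_nv)-\beta_nv)$. The last identity reads $v^n_\theta=v^n_\theta*\phi^n+\beta_n(\theta-\Theta_n(v^n_\theta))$. Multiplying by $1-q\beta_n$, adding $q\beta_nv^n_\theta$ and solving, we get
\begin{equation}\label{eq:ric}
v^n_\theta=\big[qv^n_\theta+(1-q\beta_n)\big(\theta-\Theta_n(v^n_\theta)\big)\big]*S^n_q .
\end{equation}
We have $\Theta_n(v)\ge v^2/2$, and $\Theta_n(v)\le v^2$ if $\beta_nv\le1/2$. Also $\Theta_n(v)\to v^2/2$ locally uniformly.

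\begin{lemma}\label{lem:v}
Let $q\beta_n\le1/2$.
\begin{enumerate}
\item[(1)] We have $v^n_\theta(t)\le(\theta+q^2\one)S^n_q[0,t]$.
\item[(2)] If $v^n_\one(T)\le q\one$, then $\one S^n_q[0,T]\le2q\one$.
\item[(3)] If $R^n_q\to R$ and $v^n_\theta\to v_\theta$ a.e., with $v_\theta$ non-decreasing and right-continuous, then
\begin{equation}\label{eq:riclim}
v_\theta=\big(\theta+qv_\theta-\tfrac12v_\theta^2\big)*R\quad\text{on }\R_+ .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), use $qv-v^2/4\le q^2$ in \eqref{eq:ric}. In (2) we have $\Theta_n(v^n_\one)\le qv^n_\one$ on $[0,T]$, so the bracket in \eqref{eq:ric} is at least $\one/2$. Part (3) follows from (1), (A3) and right-continuity.
\end{proof}

\subsection{Theorem~\ref{thm:main}(1): convergence}\label{sec:suff}

By (A2), we may write $N^n_i=\Pi^n_i(\Lambda^n_i)$ with independent unit Poisson processes $\Pi^n_i$. Put
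\[
B^n_i(u)=\beta_n\Pi^n_i(u/\beta_n^2)-u/\beta_n,\qquad A^n(t)=\beta_n\mu^nt,\qquad y^n=\phi^n*N^{(n)} .
\]
Then
\begin{equation}\label{eq:tc}
\Lambda^{(n)}=y^n+\beta_nA^n,\qquad M^{(n)}=B^n(\Lambda^{(n)}),\qquad N^{(n)}=\Lambda^{(n)}+\beta_nB^n(\Lambda^{(n)}).
\end{equation}
By the theorems of Donsker and Skorokhod, we may assume that $B^n\to B$ locally uniformly, almost surely. We prove that \eqref{eq:conv} then holds \emph{in probability} at each time.

The map $u\mapsto u+\beta_nB^n_i(u)$ is non-decreasing and tends to the identity. So along any subsequence, $y^n(t)$, $\Lambda^{(n)}(t)$ and $N^{(n)}(t)$ have the same limits in $\bS$. Lemma~\ref{lem:compact} applies with $\nu^n=N^{(n)}$ and $g^n_i(t,u)=A^n_i(t)+B^n_i(u+\beta_nA^n_i(t))$.

\textbf{\textit{Pruned processes.}} The delay argument of Section~\ref{sec:det} requires $a>0$. To cover all $a$, we create the margin $\eps$ by erasing a few events. Let $N^{n,\eps}$ solve the system in (A2) with $\Pi^n_i(u)$ replaced by $\Pi^n_i(u)-\Pi^n_i(u\wedge(\eps/\beta_n))$. Put $N^{(n),\eps}=\beta_n^2N^{n,\eps}$ and $y^{n,\eps}=\phi^n*N^{(n),\eps}$. Then
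\[
N^{(n),\eps}=\Big(y^{n,\eps}+\beta_n\big(A^n+B^n(y^{n,\eps}+\beta_nA^n)-\eps\one-B^n(\beta_n\eps\one)\big)\Big)^+ ,
\]
so Corollary~\ref{cor:comp} applies with margin $\eps/2$. Define
\[
\widehat X(t)=\sup_{k\ge1}\limsup_{n\to\infty}N^{(n),1/k}(t),\qquad X(t)=\widehat X(t+),
\]
where a vector with an infinite coordinate is read as $\infty\in\bS$. The process $X$ is measurable, and by the corollary, almost surely,
\begin{equation}\label{eq:below}
X\le x\quad\text{for every solution $x$ of \eqref{eq:SVE}}.
\end{equation}

Pruning changes the law very little. Let $\Lambda^{n,\eps}(t)=\mu^nt+\phi^n*N^{n,\eps}(t)$. By (A2), the counting process $\Pi^n_i(\Lambda^{n,\eps}_i)$ has compensator $\Lambda^{n,\eps}_i$. Its events are those of $N^{n,\eps}_i$ together with at most $\Pi^n_i(\eps/\beta_n)$ erased events, which excite nothing. Attach an independent cluster to each erased event. The superposition $N'$ has intensity $\mu^n+\phi^n*dN'$, so it has the law of $N^n$. Each erased event of type $j$ multiplies the conditional Laplace transform at time $t$ by a factor in $[1-\beta_nv^n_{\theta,j}(t),1]$. Writing $\ell_n(t)=\E[e^{-\theta N^{(n)}(t)}]$ and using Lemma~\ref{lem:v}(1), we obtain
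\begin{equation}\label{eq:prune}
\ell_n(t)\ge\E\big[e^{-\theta N^{(n),\eps}(t)}\big]-\eps\sum_jv^n_{\theta,j}(t)\ge\E\big[e^{-\theta N^{(n),\eps}(t)}\big]-C\eps .
\end{equation}

\textbf{\textit{Identification of the limit.}} Lemma~\ref{lem:compact}, \eqref{eq:below} and monotonicity in time give, almost surely,
\begin{equation}\label{eq:limsup}
\limsup_ne^{-\theta N^{(n)}(t)}\le e^{-\theta X(t-)},\qquad t>0.
\end{equation}
Applying Fatou's lemma to \eqref{eq:prune} and \eqref{eq:limsup}, we get
\[
\E\big[e^{-\theta X(t)}\big]\le\liminf_n\ell_n(t)\le\limsup_n\ell_n(t)\le\E\big[e^{-\theta X(t-)}\big].
\]
By \eqref{eq:laplace} and Lemma~\ref{lem:v}(1), the functions $\ell_n$ are uniformly Lipschitz on compacts. So for $0<s<t<t'$,
\[
\E\big[e^{-\theta X(t-)}\big]\le\liminf_n\ell_n(s)\le\limsup_n\ell_n(t')+C(t'-s)\le\E\big[e^{-\theta X(t)}\big]+C(t'-s).
\]
Hence $X(t-)=X(t)$ a.s.\ and $\ell_n(t)\to\E[e^{-\theta X(t)}]$. Since $\ell_n(t)\ge1-Ct$, we also have $X(0)=0$ a.s.

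If bounded random variables satisfy $\limsup U_n\le U$ and $\E[U_n]\to\E[U]$, then $U_n\to U$ in $L^1$. Thus \eqref{eq:limsup} yields $N^{(n)}(t)\to X(t)$ in probability in $\bS$. By \eqref{eq:tc}, the convergence \eqref{eq:conv} holds in probability at each time.

Every subsequence has a further subsequence along which, almost surely, the convergence holds at all rational times. By monotonicity, $N^{(n)}$ and $\Lambda^{(n)}$ then converge at all continuity points of $X$. Lemma~\ref{lem:compact} shows that $X$ is a solution, and \eqref{eq:below} shows that it is minimal. If $X$ is finite, this pointwise convergence of monotone functions is $M_1$-convergence of each coordinate \cite[Corollary~12.5.1]{Whitt}.

Finally, $\PP(\tau>t)\ge\lim\ell_n(t)>0$. If $q=0$, Lemma~\ref{lem:v}(1) gives $\E[e^{-\theta X(t)}]\ge1-C|\theta|$, so $X(t)$ is a.s.\ finite.\qed

\subsection{Theorem~\ref{thm:main}(2)--(3): necessity}

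Under either hypothesis, \eqref{eq:laplace} shows that $\int_0^{T+1}v^n_\one(s)\,ds$ is bounded in $n$ for each $T$. By monotonicity, so is $v^n_\one(T)$. By Lemma~\ref{lem:v}(2), for each $T$ the sequence $R^n_p[0,T]$ is bounded when $p$ is large enough. Let $q$ be such a value for $T=1$. Lemma~\ref{lem:greedy} shows that $R^n_q[0,T]$ is bounded for every $T$. So $(R^n_q)$ is relatively compact, which proves (3).

For (2), it remains to show that two limit points $R$ and $R'$ coincide. By hypothesis and \eqref{eq:laplace}, the convex functions $t\mapsto\int_0^tv^n_{\theta,j}(s)\,ds$ converge to finite limits. Hence $v^n_\theta\to v_\theta$ a.e.\ along the whole sequence, with $v_\theta$ non-decreasing and right-continuous. Put $g_\theta=\theta+qv_\theta-v_\theta^2/2$. By \eqref{eq:riclim},
\[
g_\theta*R=v_\theta=g_\theta*R'\qquad\text{for all }\theta\in(0,\infty)^d.
\]
At time $0$ this gives $\theta=\Psi(g_\theta(0))$, where $\Psi(g)=g-q\,gR\{0\}+\frac12(gR\{0\})^2$ is a polynomial map. The image of a hyperplane under $\Psi$ is Lebesgue-null, so it cannot contain $(0,\infty)^d$. Therefore there are $\theta^1,\dots,\theta^d$ for which the vectors $g_{\theta^k}(0)$ are linearly independent.

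The matrix with rows $g_{\theta^k}$ is right-continuous and of locally bounded variation. It is thus the distribution function of a signed matrix measure $\Gamma$ with $\Gamma\{0\}$ invertible, and $\Gamma*(R-R')=0$. By (A4), $R=R'$.\qed

\section{Proofs of Theorems~\ref{thm:C} and~\ref{thm:d1}}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
(2) By Theorem~\ref{thm:main}(1) and Lemma~\ref{lem:active}(3), $X$ is finite and continuous. Pointwise convergence of monotone functions to a continuous limit is locally uniform. So, in the coupling of Section~\ref{sec:suff}, $\Lambda^{(n)}$ and $N^{(n)}$ converge locally uniformly in probability. By \eqref{eq:tc}, so does $M^{(n)}$.

For uniqueness, let $X^k$ be the minimal solution with $a$ replaced by $a+\one/k$. It is a.s.\ finite. By \eqref{eq:order}, every finite solution $x$ for the rate $a$ satisfies $X\le x\le X^k$. By \eqref{eq:laplace} and Lemma~\ref{lem:v}(1), $\E[e^{-\one X^k(t)}]\to\E[e^{-\one X(t)}]$. Hence almost surely $\inf_kX^k(t)=X(t)$ for all rational $t$, and $x=X$.

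(1) Condition \eqref{eq:Ctight} holds if and only if every subsequence has a further subsequence along which $F^n\to F$ with $F_{ii}\{0\}=0$ for all $i$. Sufficiency therefore follows from (2).

Conversely, assume $C$-tightness and fix a subsequence. By Theorem~\ref{thm:main}(3) and Helly's theorem, we may assume that Condition~\ref{cond} holds and that $v^n_{r\one}\to v_r$ a.e.\ for $r=1,2$. By Lemma~\ref{lem:active}(3), it suffices to show that $R_{ii}\{0\}=0$ for all $i$.

Fix a type $j$ and divide $(0,1]$ into $m$ equal intervals. Consider the clusters of the type-$j$ immigrants that arrive in the $k$-th interval, and let $\xi^n_k$ be $\beta_n^2$ times the number of their events in that interval. These $m$ variables are i.i.d., and each is bounded by the corresponding increment of $\sum_iN^{(n)}_i$. Hence $C$-tightness gives, for every $\eps>0$,
\[
\lim_{m\to\infty}\limsup_{n\to\infty}m\,\PP(\xi^n_1>\eps)=0 .
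\]
By \eqref{eq:laplace}, $\lim_m\lim_nm\,\E[1-e^{-r\xi^n_1}]=a_jv_{r,j}(0)$. Combining these limits with
\[
0\le2(1-e^{-\xi})-(1-e^{-2\xi})=(1-e^{-\xi})^2\le\eps(1-e^{-\xi})+1_{\{\xi>\eps\}},
\]
we find $v_2(0)=2v_1(0)$. Write $v=v_1(0)$. Equation \eqref{eq:riclim} at time $0$, for $r=1$ and $r=2$, gives
\[
v=(\one+qv-\tfrac12v^2)R\{0\}=(\one+qv-v^2)R\{0\}.
\]
So $v^2R\{0\}=0$ and $v\ge\one R\{0\}$. Consequently $R_{ii}\{0\}^3\le v_i^2R_{ii}\{0\}=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:d1}]
The functions $\Phi^n$ are non-negative, non-decreasing and concave. So every subsequence has a further subsequence along which $\beta_n\mu^n\to a\in[0,\infty]$ and $\Phi^n\to\Phi$, where $\Phi$ is either finite or identically infinite on $(0,\infty)$. Note that
\[
\cL_{S^n_q}=\frac1{q+(1-q\beta_n)\Phi^n},\qquad S^n_q(\R_+)\le\frac1q\quad(q>0).
\]

Suppose that $\Phi=\infty$. Then $s_n(t):=S^n_0[0,t]\to0$. By \eqref{eq:ric} with $q=0$, we have $v^n_\theta\le\theta s_n$, and then $v^n_\theta=(\theta+o(1))s_n$ locally uniformly. By \eqref{eq:laplace}, any real-valued limit of $N^{(n)}(t)$ has a log-Laplace transform that is linear in $\theta$. It is therefore deterministic.

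Suppose that $\Phi$ is finite. By the continuity theorem for Laplace transforms, Condition~\ref{cond} holds with $q=1$ and $\cL_R=1/(1+\Phi)$. Lemma~\ref{lem:v}(1) with $q=\sqrt\theta$ gives $v^n_\theta\le2\sqrt\theta$ for large $n$. By \eqref{eq:riclim}, any limit point $v_\theta$ satisfies
\begin{equation}\label{eq:id}
\Phi(z)\cL_{v_\theta}(z)+\tfrac12\cL_{v_\theta^2}(z)=\theta/z .
\end{equation}
In particular $v_\theta\ne0$. If $a=0$, the limit of $N^{(n)}$ is zero. If $a=\infty$, then $N^{(n)}(t)\to\infty$ in probability for large $t$.

Let $0<a<\infty$. Theorem~\ref{thm:main} applies, and the bound $v_\theta\le2\sqrt\theta$ shows that $X$ is finite. The function $V_\theta=av_\theta$ is the right derivative of $t\mapsto-\log\E[e^{-\theta X(t)}]$, so it is determined by the law of $X$. If $X$ were deterministic, then $v_\theta=\theta v_1$, which contradicts \eqref{eq:id} for large $\theta$. This proves sufficiency. Moreover, \eqref{eq:id} and $v_\theta\le2\sqrt\theta$ give
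\[
\frac{\Phi(z)}a=\lim_{\theta\downarrow0}\frac\theta{z\cL_{V_\theta}(z)},\qquad\frac1{2a^2}\cL_{V_\theta^2}(z)=\frac\theta z-\frac{\Phi(z)}a\cL_{V_\theta}(z).
\]
So the law of $X$ determines $(a,\Phi)$.

If $N^{(n)}$ has a real-valued non-deterministic limit, all limit points $(a,\Phi)$ must fall in this last case, and they must coincide. This is \eqref{eq:d1}.
\end{proof}

\section{Proof of Theorem~\ref{thm:MF}}\label{sec:pfMF}

Write $I=I_1$. By Theorem~\ref{thm:main}, $\ol N{}^{(n)}(T)$ and $\ol\Lambda{}^{(n)}(T)$ are tight for each $T$.

\subsection{Case I: $\zeta=\infty$}

Given the system, the probability that $N^n_I(T)\ge1$ is at most $\ol N{}^{(n)}(T)/\zeta_n$. When $N^n_I(T)=0$, we have $\sup_{t\le T}|M^{(n)}_I(t)|=\sqrt{\zeta_n}\Lambda^n_I(T)$. The conditional mean of $\sqrt{\zeta_n}\Lambda^n_I(T)$ is $\ol\Lambda{}^{(n)}(T)/\sqrt{\zeta_n}$. Both bounds tend to $0$ in probability. Hence $(N^{(n)}_I,M^{(n)}_I)\to(0,0)$ and $\Xi^{(n)}\to\delta_{(0,0)}$ locally uniformly in probability.

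\subsection{Case II: $\zeta<\infty$}

\textbf{\textit{The clocks synchronize.}} Let $\Lambda^n$ and $M^n$ now denote the $n$-dimensional vectors of the particle system. The vector $D=(\mathbf I-\mathsf J_n)\Lambda^n$ solves $D=\varphi^n*\mathsf P_nD+\varphi^n*(\mathsf P_n-\mathsf J_n)M^n$. Hence
\[
\Lambda^{(n)}_i-\ol\Lambda{}^{(n)}=\zeta_nD_i=\zeta_n\sum_{k\ge1}(\varphi^n)^{*k}*\big((\mathsf P_n^k-\mathsf J_n)M^n\big)_i .
\]
Let $\sigma=T\wedge\inf\{t:\ol\Lambda{}^{(n)}(t)\ge L\}$. The martingales $M^n_j$ are orthogonal and $\sum_j\Lambda^n_j(\sigma)\le L/\beta_n^2$. So Doob's inequality gives
\[
\E\Big[\sup_{t\le\sigma}\big((\mathsf P_n^k-\mathsf J_n)M^n(t)\big)_I^2\Big]\le\frac{4L}{\zeta_n}\max_j\sum_i(\mathsf P_n^k-\mathsf J_n)_{ij}^2 .
\]
By Minkowski's inequality, $\sup_{t\le\sigma}|\Lambda^{(n)}_I(t)-\ol\Lambda{}^{(n)}(t)|$ has $L^2$-norm at most $2\sqrt L\,\gamma_n(T)$. Since $L$ is arbitrary,
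\begin{equation}\label{eq:sync}
\sup_{t\le T}\big|\Lambda^{(n)}_I(t)-\ol\Lambda{}^{(n)}(t)\big|\to0\quad\text{in probability}.
\end{equation}

\textbf{\textit{Tagged particles.}} By (A2), $N^n_i=\Pi^n_i(\Lambda^n_i)$ with independent unit Poisson processes $\Pi^n_i$. Put $W^n_i(u)=\sqrt{\zeta_n}\,(\Pi^n_i(u/\zeta_n)-u/\zeta_n)$, so that
\[
M^{(n)}_i=W^n_i(\Lambda^{(n)}_i),\qquad N^{(n)}_i=\Lambda^{(n)}_i+\sqrt{\zeta_n}\,W^n_i(\Lambda^{(n)}_i).
\]
The $W^n_i$ are i.i.d.\ in $i$, and they converge in law to a L\'evy process $W$. This is a Brownian motion if $\zeta=0$, and $W(u)=\sqrt\zeta(N^\circ(u/\zeta)-u/\zeta)$ otherwise.

Let $B^n$ be the process of Section~\ref{sec:suff} associated with $\ol N{}^n$. We use the usual sampling argument \cite{Sz}. For bounded continuous $g_0,\dots,g_K$,
\[
\E\Big[g_0(B^n)\prod_{k=1}^Kg_k(W^n_{I_k})\Big]=\E\Big[g_0(B^n)\prod_{k=1}^K\frac1n\sum_{i=1}^ng_k(W^n_i)\Big]\to\E[g_0(B)]\prod_{k=1}^K\E[g_k(W)],
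\]
because each average has variance $O(1/n)$. So $(B^n,W^n_{I_1},\dots,W^n_{I_K})$ converges in law to $(B,W_1,\dots,W_K)$, with independent components. By Skorokhod's theorem we may assume that this convergence is almost sure, and realize the rest of the $n$-th system conditionally on these variables.

By Section~\ref{sec:suff} and \eqref{eq:sync}, the aggregate triple converges in probability at each time, and $\Lambda^{(n)}_{I_k}(t)\to\ol X(t)$. By independence, $\ol X(t)$ is a.s.\ a continuity point of $W_k$. Therefore
\[
\big(N^{(n)}_{I_k}(t),M^{(n)}_{I_k}(t)\big)\to\big(\ol X(t)+\sqrt\zeta\,W_k(\ol X(t)),\ W_k(\ol X(t))\big)=(X_k(t),Z_k(t))
\]
in probability.

Under the last hypothesis of the theorem, $\ol X$ is continuous and the clocks converge locally uniformly, by Theorem~\ref{thm:C}(2) and \eqref{eq:sync}. If $\zeta=0$, the particles then converge locally uniformly too. If $\zeta>0$, the counting processes $N^n_{I_k}$ converge at each time to $N^\circ_k(\ol X/\zeta)$. These limits have unit jumps and a.s.\ no common jumps. So the convergence holds jointly in $J_1$, by \cite[Theorem~VI.2.15 and Proposition~VI.2.2]{JS}.

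\textbf{\textit{Empirical measure.}} Let $\mathcal Q(u)$ be the law of $(u+\sqrt\zeta W(u),W(u))$. It depends continuously on $u$, and $\Xi=\mathcal Q\circ\ol X$. It suffices to prove that, for every bounded Lipschitz $g$,
\begin{equation}\label{eq:emp}
\sup_{t\le T}\big|\Xi^{(n)}(t)(g)-\mathcal Q(\ol\Lambda{}^{(n)}(t))(g)\big|\to0\quad\text{in probability}.
\end{equation}
Put $U^n_i(u)=g(u+\sqrt{\zeta_n}W^n_i(u),W^n_i(u))$. Fix $L>0$ and $\eta\in(0,1)$, and let $u_l=l\eta$ for $0\le l\le L/\eta$. By Doob's inequality, the oscillations $\omega_{i,l}=\sup_{|u-u_l|\le2\eta}|U^n_i(u)-U^n_i(u_l)|$ have mean at most $C\sqrt\eta$.

On the event $\{\ol\Lambda{}^{(n)}(T)\le L\}$, for $t\le T$ choose $l$ with $|\ol\Lambda{}^{(n)}(t)-u_l|\le\eta$. Then
\[
\Big|\Xi^{(n)}(t)(g)-\frac1n\sum_iU^n_i(u_l)\Big|\le\frac1n\sum_i\omega_{i,l}+\frac{2\|g\|_\infty}n\,\#\Big\{i:\sup_{s\le T}|\Lambda^{(n)}_i(s)-\ol\Lambda{}^{(n)}(s)|>\eta\Big\}.
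\]
The last term tends to $0$ in probability by \eqref{eq:sync}. For each of the finitely many $l$, the two averages involve bounded i.i.d.\ terms. Hence $\frac1n\sum_iU^n_i(u_l)\to\mathcal Q(u_l)(g)$ and $\frac1n\sum_i\omega_{i,l}\le C\sqrt\eta+o(1)$ in probability. Letting $\eta\to0$ and then $L\to\infty$ proves \eqref{eq:emp}.\qed

\appendix
\section{Summary about Hawkes processes and convolutions}\label{app}

\noindent\textbf{(A1) Cluster representation} \cite{HO,DFH}. For $\phi\in L^1_{\rm loc}$, the Hawkes process has finitely many events on bounded intervals, and its law is determined by $(\mu,\phi)$. It can be built as follows. Immigrants of type $j$ arrive at rate $\mu_j$. Independently, each event of type $j$ at time $s$ has children of type $i$ according to a Poisson process with intensity $\phi_{ij}(t-s)\,dt$. The \textsl{cluster} of an event consists of the event and all its descendants.

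\medskip
\noindent\textbf{(A2) Time-change representation} (\cite{Meyer}, \cite[Chapter~6]{EK}). Given counting functions $\Pi_1,\dots,\Pi_d$, the system
\[
N_i=\Pi_i(\Lambda_i),\qquad\Lambda(t)=\mu t+\phi*N(t)
\]
is solved uniquely, jump by jump. The solution is monotone in $\Pi$: if $N\le N'$ on $[0,t)$, then $\Lambda(t)\le\Lambda'(t)$, and hence $N(t)\le N'(t)$.

If the $\Pi_i$ are independent unit Poisson processes, $N$ is a Hawkes process with compensator $\Lambda$. Conversely, every Hawkes process with positive background rates has this form. If the points of $\Pi_i$ in a fixed interval are ignored when computing $N_i$, the full count $\Pi_i(\Lambda_i)$ still has compensator $\Lambda_i$. This follows from the same jump-by-jump construction and the lack of memory of the exponential law.

\medskip
\noindent\textbf{(A3) Continuity of convolution.} Convolution is vaguely continuous on $\cM\times\cM$, because addition is a proper map on $\R_+^2$. If $R^n\to R$, and $w^n\to w$ boundedly and a.e.\ on $[0,T]$, then $\int_0^tR^n*w^n\to\int_0^tR*w$ for $t\le T$. Indeed, the primitives of $w^n$ converge uniformly to a continuous function vanishing at $0$. The same holds for row vectors convolved on the right.

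\medskip
\noindent\textbf{(A4) Neumann series.} If $K\in\cM$ and $K\{0\}$ has spectral radius less than one, then $\sum_{k\ge0}K^{*k}\in\cM$. Indeed, $\int_{[0,T]}e^{-zt}K(dt)$ has spectral radius less than one for large $z$. Consequently, a bounded measurable $u$ with $0\le u\le K*u$ on $[0,T]$ vanishes there. It also follows that a locally finite signed matrix measure whose atom at $0$ is invertible has a convolution inverse.

\end{document}
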